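\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\csp}{\varphi}
\newcommand{\one}{\mathbf{1}}

\title{Playing Against Unknown Opponents with One Linear Program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A learner commits to an algorithm for a repeated $m \times n$ game. An opponent, whose payoff function is drawn from a known distribution over $k$ types, then best-responds to that algorithm. Arunachaleswaran, Collina and Schneider proved that an $\eps$-optimal commitment can be computed in time $(mnk/\eps)^{O(\min(mn,k))}$. Their proof runs a cutting-plane method over two separation oracles, each built from an algorithm for testing Blackwell approachability.

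We give a short proof that solves one explicit linear program and rounds one vector. It needs no separation oracle, and it treats small games and small supports by the same argument. It also lowers the exponent from $\min(mn,k)$ to $\min(m,k)$, so the running time is polynomial whenever the learner has a constant number of actions.
\end{abstract}

\section{Introduction}

How hard is it to choose the best learning algorithm to announce to an opponent whose payoffs we do not know? Arunachaleswaran, Collina and Schneider~\cite{ACS24b} study this question in a Bayesian model. A \emph{learner} with $m$ actions commits to an algorithm. An \emph{optimizer} with $n$ actions and one of $k$ private types sees this algorithm and plans their whole sequence of play against it. The main theorem of~\cite{ACS24b} on unrestricted commitment (their Theorem~4.1) computes an $\eps$-optimal algorithm in time $(mnk/\eps)^{O(\min(mn,k))}$.

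Their proof assigns a long-run outcome to each type and optimizes over the assignments that the learner can enforce. It reaches this set of assignments indirectly. It first shows that the set is convex. It then calls an approachability test of Mannor and Tsitsiklis~\cite{MT09} in one of two vector-valued games, one for small $mn$ and one for small $k$. It translates the error of each test into an error in payoffs, and turns failed tests into separating hyperplanes. Finally it runs a cutting-plane method, under an assumption that the set contains a small ball.

In this paper we show that the constraints can instead be written down in advance.

\subsection{Our Results}

\begin{enumerate}
\item We reprove the theorem of~\cite{ACS24b} in full, with the better running time $(2k/\eps)^{O(\min(m,k))}\poly(m,n,k)$ (Theorem~\ref{thm:main}). The proof covers both the expected and the worst-case utility of the learner.

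\item Changing the list of constraints in the same linear program gives, for every fixed $\eps$, a quasi-polynomial running time with no restriction on $m$, $n$ or $k$ (Corollary~\ref{cor:qptas}).
\end{enumerate}

The idea is as follows. Give the types nonnegative weights $w$, and consider an optimizer whose payoff is the weighted sum of theirs. This optimizer can secure the value of a zero-sum game against any learning algorithm. The weighted sum of the utilities assigned to the types must therefore be at least that value, and this is a \emph{linear} constraint on the assignment. There are infinitely many such constraints, but a small fixed set of them implies all the others up to $\eps$. Indeed, once the optimizer's strategy is fixed, each type is described by $m$ numbers. By Carath\'eodory's theorem, only $m+1$ of the weights need to be nonzero, and we can round these to a grid.

The only outside results in the proof of Theorem~\ref{thm:main} are the minimax theorem, Carath\'eodory's theorem and polynomial-time linear programming. The last step, which passes from the computed set of outcomes to a learning algorithm, is taken in~\cite{ACS24b} from the earlier paper~\cite{ACS24a}. We prove the case we need in Appendix~\ref{app:alg}, so that no result of either paper is assumed.

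\subsection{Related Work}

The closest work is~\cite{ACS24b}, which builds on the menus of~\cite{ACS24a}. We keep three of its ideas: assigning one outcome to each type, imposing incentive compatibility, and offering the largest menu consistent with the assignment. Our linear program resembles the one used there for no-regret commitment. That paper also proves a hardness result and gives an efficient online algorithm for the maximin objective. We do not revisit these other results.

The weighted constraints are classical. They form Blackwell's halfspace condition~\cite{Bla56} for an orthant. They also express individual rationality for the informed player in repeated games with incomplete information~\cite{AM95,Har85}. Shalev~\cite{Sha94} combines them with incentive compatibility to describe the equilibrium payoffs when players know their own payoffs. Mannor and Tsitsiklis~\cite{MT09} show that Blackwell's condition is NP-hard to check, but can be checked approximately in polynomial time in fixed dimension. Our discretization is in the spirit of the latter result. Small supports in zero-sum games go back to Shapley and Snow~\cite{SS50}, and the sampling argument in Corollary~\ref{cor:qptas} is that of Alth\"ofer~\cite{Alt94} and Lipton and Young~\cite{LY94}. Our contribution is to observe that a single sparse grid of weights, chosen before any assignment is known, turns the whole commitment problem into an explicit linear program.

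\section{Model and Preliminaries}

\paragraph{Notation}
We write $\Delta_d$ for the probability simplex in $\Rset^d$, $e_a$ for a standard basis vector, and $\one$ for the all-ones vector. All inputs are rational and $0<\eps\le 1$. Running times omit a factor polynomial in the bit length of the input.

\subsection{Online Learning}

We use the model of~\cite{ACS24b}. The learner has payoff $u_L:[m]\times[n]\to[-1,1]$. The optimizer has type $i\in[k]$ with probability $\alpha_i$, and then has payoff $u_i:[m]\times[n]\to[-1,1]$. We call this distribution $\cD$. Payoffs extend linearly to $\Delta_{mn}$, and $u(x,y)$ means $u(x\otimes y)$.

In each round $t=1,\dots,T$, the learner plays $x_t\in\Delta_m$ and the optimizer plays $y_t\in\Delta_n$. Both mixed strategies are then observed. A \emph{learning algorithm} $\cA$ gives, for each horizon $T$, a deterministic rule $A^T$ that chooses $x_t$ from $y_1,\dots,y_{t-1}$. If $n=1$, the optimizer has no choices to make and the learner simply repeats their best action. We therefore assume $n\ge 2$.

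\subsection{Menus}

The \emph{correlated strategy profile} (CSP) of a play is $\frac1T\sum_t x_t\otimes y_t\in\Delta_{mn}$. Let $\cM(A^T)$ be the convex hull of the CSPs that the optimizer can produce against $A^T$. If these sets converge in Hausdorff distance to a closed set, that set is the \emph{menu} of $\cA$. A \emph{valid menu} is the menu of some learning algorithm.

Offered a menu $\cM$, type $i$ picks a CSP that is within $\eps$ of their best, breaking ties in the learner's favor. The learner's utility is then
\[
V_L(\cM,u_i,\eps)=\max\Big\{u_L(\csp)\;\Big|\;\csp\in\cM,\ u_i(\csp)\ge\max_{\csp'\in\cM}u_i(\csp')-\eps\Big\},
\]
and their expected utility is $V_L(\cM,\cD,\eps)=\sum_i\alpha_iV_L(\cM,u_i,\eps)$. We drop the last argument when it is $0$. As in~\cite{ACS24b}, a valid menu $\cM^\eps$ is \emph{$\eps$-optimal} if
\[
V_L(\cM^\eps,\cD,\eps)\ge V_L(\cM,\cD)-\eps\qquad\text{for every valid menu }\cM.
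\]

\subsection{Zero-Sum Games and Linear Programs}

For $w\in\Rset^k_{\ge0}$, let $u_w=\sum_iw_iu_i$ and
\[
\val(w)=\max_{y\in\Delta_n}\min_{a\in[m]}u_w(e_a,y)=\min_{x\in\Delta_m}\max_{b\in[n]}u_w(x,e_b).
\]
The two expressions agree by the minimax theorem. We call a maximizing $y$ a \emph{maximin strategy} and a minimizing $x$ a \emph{minimax strategy} for $u_w$. Note that $\val(\lambda w)=\lambda\val(w)$ for $\lambda\ge0$.

We use two standard facts~\cite{Sch86}. Carath\'eodory's theorem says that a point in the convex hull of a set in $\Rset^m$ is a convex combination of at most $m+1$ of its points. Also, an optimal vertex of an explicit rational linear program over a nonempty polytope can be found in polynomial time. The bit length of this vertex is polynomial in the number of variables and the bit length of the longest constraint, however many constraints there are. In particular, $\val(w)$ and a minimax strategy for $u_w$ can be computed in polynomial time.

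\section{Optimal General Commitment}

Our goal is the following theorem. It contains Theorem~4.1 of~\cite{ACS24b}, because $2k\le mnk$ and $\min(m,k)\le\min(mn,k)$.

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} runs in time $(2k/\eps)^{O(\min(m,k))}\poly(m,n,k)$ and returns a valid menu $\cM^\eps$ with
\[
V_L(\cM^\eps,\cD,\eps)\ge V_L(\cM,\cD)\qquad\text{for every valid menu }\cM.
\]
In particular, $\cM^\eps$ is $\eps$-optimal. Membership in $\cM^\eps$ can be decided in time $\poly(m,n,k)$, and $\cM^\eps$ is the menu of a learning algorithm that takes polynomial time per round.
\end{theorem}

Let $s=\min(m+1,k)$ and $N=\lceil 2s/\eps\rceil$. Our grid of weights is
\[
W=\big\{w\in\{0,1,\dots,N\}^k \;\big|\; w\text{ has at most $s$ nonzero entries}\big\}.
\]
The linear program has one CSP $\csp_i\in\Delta_{mn}$ for each type as its variables:
\begin{align}
\max\quad&\sum_i\alpha_iu_L(\csp_i)\notag\\
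\text{s.t.}\quad&u_i(\csp_i)\ge u_i(\csp_j)&&\text{for all }i,j\in[k],\label{eq:ic}\\
&\sum_iw_iu_i(\csp_i)\ge\val(w)&&\text{for all }w\in W.\label{eq:ir}
\end{align}
For a vector of utility caps $c\in\Rset^k$, let $\cC(c)=\{\csp\in\Delta_{mn}\mid u_i(\csp)\le c_i\text{ for all }i\}$.

\begin{algorithm}[ht]
\caption{Computing an $\eps$-Optimal Menu}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute $\val(w)$ for each $w\in W$.
\STATE Find an optimal vertex $(\csp_1,\dots,\csp_k)$ of the linear program \eqref{eq:ic}--\eqref{eq:ir}, and set $c_i=u_i(\csp_i)$.
\STATE \textbf{Output} $\cM^\eps=\cC(c+\eps\one)$.
\end{algorithmic}
\end{algorithm}

We first check that no commitment does better than the linear program.

\begin{lemma}\label{lem:relax}
For every valid menu $\cM$, the linear program has a feasible point with objective value $V_L(\cM,\cD)$.
\end{lemma}
\begin{proof}
Let $\csp_i$ be the CSP that type $i$ picks from $\cM$ when best-responding exactly. The objective value is then $V_L(\cM,\cD)$. We have $u_i(\csp)\le u_i(\csp_i)$ for all $\csp\in\cM$, which gives \eqref{eq:ic}. Now fix $w\in W$. An optimizer who repeats a maximin strategy for $u_w$ produces, at every horizon, a CSP on which $u_w$ is at least $\val(w)$. A limit point $\csp$ of these CSPs lies in $\cM$, so $\val(w)\le u_w(\csp)\le\sum_iw_iu_i(\csp_i)$. This is \eqref{eq:ir}.
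\end{proof}

The main step is to show that the constraints indexed by $W$ imply all the others, up to $\eps$.

\begin{lemma}\label{lem:round}
Let $c\in[-1,1]^k$. If $\val(w)\le\langle w,c\rangle$ for all $w\in W$, then $\val(p)\le\langle p,c\rangle+\eps$ for all $p\in\Delta_k$.
\end{lemma}
\begin{proof}
Fix $p$ and a maximin strategy $y$ for $u_p$. Define $g_i\in[-2,2]^m$ by $g_i(a)=u_i(e_a,y)-c_i$, and write $g_w=\sum_iw_ig_i$. By the definition of $\val$,
\begin{equation}\label{eq:g}
\min_ag_p(a)=\val(p)-\langle p,c\rangle,\qquad\text{and}\qquad
\min_ag_w(a)\le\val(w)-\langle w,c\rangle\le0\quad\text{for all }w\in W.
\end{equation}
By Carath\'eodory's theorem, $g_p=g_q$ for some $q\in\Delta_k$ with at most $s$ nonzero entries. Round each entry of $Nq$ down to an integer. This gives a vector $w\in W$ with $\|Nq-w\|_1\le s$, so $Ng_p$ and $g_w$ differ by at most $2s$ in every coordinate. By \eqref{eq:g}, we get $\val(p)-\langle p,c\rangle\le 2s/N\le\eps$.
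\end{proof}

Finally, caps that satisfy all the weighted constraints can be enforced.

\begin{lemma}\label{lem:implement}
Let $c\in[-2,2]^k$ be rational, with $\val(p)\le\langle p,c\rangle$ for all $p\in\Delta_k$. Then $\cC(c)$ is the menu of a learning algorithm that takes polynomial time per round.
\end{lemma}

This is the standard use of Blackwell's strategy, and it is the step for which~\cite{ACS24b} appeals to~\cite{ACS24a}.\footnote{By~\cite{ACS24a}, a closed convex set of CSPs is a valid menu if for every $y$ it contains some $x\otimes y$. A reader who grants this gets validity in one line: for each $y$, the minimax theorem gives $\min_x\max_i(u_i(x,y)-c_i)=\max_p\min_x(u_p(x,y)-\langle p,c\rangle)\le\max_p(\val(p)-\langle p,c\rangle)\le0$.} A direct proof is in Appendix~\ref{app:alg}. We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Valid menus exist (the learner can always play action $1$), so the linear program is feasible by Lemma~\ref{lem:relax}. By \eqref{eq:ir} and Lemma~\ref{lem:round}, the vector $c+\eps\one$ satisfies the hypothesis of Lemma~\ref{lem:implement}. Hence $\cM^\eps$ is the menu of an algorithm that takes polynomial time per round.

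By \eqref{eq:ic}, every $\csp_i$ lies in $\cM^\eps$. No CSP in $\cM^\eps$ gives type $i$ more than $u_i(\csp_i)+\eps$, so $V_L(\cM^\eps,u_i,\eps)\ge u_L(\csp_i)$. Therefore $V_L(\cM^\eps,\cD,\eps)$ is at least the optimum of the linear program. By Lemma~\ref{lem:relax}, this optimum is at least $V_L(\cM,\cD)$ for every valid $\cM$.

For the running time, note that $N+1\le 4k/\eps$, so $|W|\le(k(N+1))^s\le(2k/\eps)^{2s}$. The algorithm solves $|W|$ zero-sum games and one linear program with $kmn$ variables and $|W|+\poly(m,n,k)$ constraints. Each constraint has polynomial bit length, and hence so does $c$. Testing membership in $\cM^\eps$ amounts to checking $k$ linear inequalities.
\end{proof}

We end with two extensions. First, the proof never uses the form of the objective. The choices of the types from any valid menu form a feasible point, and every feasible point consists of $\eps$-best responses in the menu built from it. To maximize the learner's worst-case utility, we can therefore use the objective $\min_iu_L(\csp_i)$, at the cost of one extra variable. If the learner's payoff depends on the type, we use $\sum_i\alpha_iu_{L,i}(\csp_i)$. Any other concave objective gives a convex program over the same polytope.

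Second, the choice of $W$ matters only for Lemma~\ref{lem:round} and the running time. We can build a different grid by sampling.

\begin{corollary}\label{cor:qptas}
Theorem~\ref{thm:main} also holds, for a different choice of $W$, with running time $k^{O(\log(2m)/\eps^2)}\poly(m,n,k)$.
\end{corollary}
\begin{proof}
Let $N=\lceil8\ln(2m)/\eps^2\rceil$, and let $W$ consist of the nonnegative integer vectors in $\Rset^k$ whose entries sum to $N$. Then $|W|\le k^N$. In the proof of Lemma~\ref{lem:round}, draw $N$ types independently from $p$, and let $w\in W$ count how often each type is drawn. For each $a$, Hoeffding's inequality gives
\[
\Pr\big[g_w(a)/N<g_p(a)-\eps\big]\le e^{-N\eps^2/8}\le\frac1{2m}.
\]
So some $w\in W$ satisfies $g_p(a)\le g_w(a)/N+\eps$ for all $a$, and \eqref{eq:g} gives $\val(p)-\langle p,c\rangle\le\eps$. The rest of the proof is unchanged.
\end{proof}

\appendix

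\section{From Menus to Learning Algorithms}\label{app:alg}

This appendix proves Lemma~\ref{lem:implement}. The learner lets the optimizer dictate their actions as long as no type is far above its cap, and otherwise plays Blackwell's strategy~\cite{Bla56}. Combining cooperation with an approachability fallback is an idea of~\cite{ACS24a}, and signaling through the play itself is suggested in~\cite{ACS24b}.

\paragraph{The Algorithm}
Fix the horizon $T$. Say that $y\in\Delta_n$ \emph{names} the learner's action $1+(\lfloor mT\,y(1)\rfloor\bmod m)$. For all $a\in[m]$ and $b\in[n]$, some $y$ with $\|y-e_b\|_1\le2/T$ names $a$. If $b\ne1$, move mass $(a-1)/(mT)$ from action $b$ to action $1$. If $b=1$, move mass $(m-a+1)/(mT)$ from action $1$ to action $2$.

Let $B=2mn+4$, and write $z^+$ for the coordinatewise positive part of a vector $z$. The learner keeps a vector $z_t\in\Rset^k$, starting from $z_0=0$. In round $t$ they do one of two things.
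\begin{itemize}
\item \emph{Comply.} If every coordinate of $z_{t-1}$ is at most $B$, play the action named by $y_{t-1}$ (or action $1$ if $t=1$).
\item \emph{Punish.} Otherwise, play a minimax strategy for $u_w$, where $w=z_{t-1}^+$.
\end{itemize}
They then set $z_t=z_{t-1}+r_t$, where $r_t(i)$ is $u_i(x_t,y_t)-c_i$ rounded down to a multiple of $1/T$. Note that $|r_t(i)|\le3$. The entries of $z_t$ have $O(\log T)$ bits, and each round solves at most one zero-sum game. A round therefore takes time polynomial in $\log T$ and the bit lengths of the payoffs, $c$, and the optimizer's latest moves.

\begin{proof}[Proof of Lemma~\ref{lem:implement}]
We first show that the optimizer cannot leave $\cC(c)$ in the limit. Let $w=z_{t-1}^+$. If the learner punishes in round $t$, then $\langle w,r_t\rangle\le\val(w)-\langle w,c\rangle\le0$, by the hypothesis and the homogeneity of $\val$. If the learner complies, then $\langle w,r_t\rangle\le3kB$. In both cases
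\[
\|z_t^+\|_2^2\le\|w+r_t\|_2^2\le\|z_{t-1}^+\|_2^2+6kB+9k.
\]
Thus $z_T(i)\le\sqrt{(6B+9)kT}$ for every $i$. Rounding lowers $z_T(i)$ by at most $1$ in total, so
\[
\cM(A^T)\subseteq\cC(c+\delta_T\one),\qquad\text{where }\delta_T=\sqrt{(6B+9)k/T}+1/T.
\]
The sets $\cC(c+\delta_T\one)$ are nonempty, compact and decreasing, and their intersection is $\cC(c)$. Hence they converge to $\cC(c)$ in Hausdorff distance.

It remains to show that the optimizer can get close to every $\csp\in\cC(c)$. For $t=1,2,\dots$, choose a pair of actions $(a_t,b_t)$ that has so far been chosen fewer than $t\,\csp(a_t,b_t)$ times. Such a pair exists because only $t-1$ choices have been made. After $t$ steps, each count exceeds the corresponding entry of $t\csp$ by at most $1$, and the counts sum to $t$. Hence
\[
\Big\|\sum_{\tau\le t}e_{a_\tau}\otimes e_{b_\tau}-t\csp\Big\|_1\le2mn.
\]
Let the optimizer play a $y_t$ that names $a_{t+1}$ and satisfies $\|y_t-e_{b_t}\|_1\le2/T$. If the learner complies in rounds $1,\dots,t$, then $x_\tau=e_{a_\tau}$ for $2\le\tau\le t$, and so
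\[
\Big\|\sum_{\tau\le t}x_\tau\otimes y_\tau-t\csp\Big\|_1\le2mn+2+\frac{2t}{T}\le B.
\]
This gives $z_t(i)\le t\,(u_i(\csp)-c_i)+B\le B$ for every $i$, so the learner complies in round $t+1$ as well. By induction the learner always complies, and the final CSP is within $\ell_1$ distance $B/T$ of $\csp$.

Together, the two parts show that $\cM(A^T)$ converges to $\cC(c)$ in Hausdorff distance.
\end{proof}

\end{document}
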